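\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{finalremark}{Final remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}_2}

\begin{document}

\title{Homothetic packings and vertices of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular symmetric body is the unit ball of a smooth and strictly convex norm. Dewar showed that a homothetic packing of such a body in the plane, with random radii, has a $(2,2)$-sparse planar contact graph, is rigid if that graph is tight, and is stress-free if the norm is sufficiently differentiable. We give a short proof of this theorem. By passing to a minimal non-sparse subgraph, we replace the Cauchy-type sign argument of the earlier proofs with the existence of a vertex of degree at most three. The same degree count gives a short proof of Dewar's converse: for a comeagre set of bodies, every $(2,2)$-sparse planar graph is the contact graph of a stress-free packing.
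\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C\subset\R^2$ be a \emph{centrally symmetric convex body}, that is, the closed unit ball of a norm $\|\cdot\|_C$. A \emph{$C$-packing} is a finite non-empty family of sets $C_v=r_vC+p_v$, $v\in V$, with radii $r_v>0$ and pairwise disjoint interiors. Its \emph{contact graph} $G=(V,E)$ records which pairs meet, and we denote the packing by $(G,p,r)$. Thus
\[
 \|p_v-p_w\|_C\geq r_v+r_w\quad\text{for } v\neq w,\qquad\text{with equality exactly when } vw\in E.
\]
The body is \emph{smooth} if it has only one supporting line at each boundary point, \emph{strictly convex} if its boundary contains no segment, and a \emph{regular symmetric body} if it is both. When the radii may be chosen freely, Schramm's extension of the Koebe--Andreev--Thurston theorem provides every planar graph.

\begin{theorem}[\cite{schramm}]\label{t:schramm}
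If $C$ is smooth, then every finite simple planar graph is the contact graph of a $C$-packing.
\end{theorem}

Far fewer contacts are possible when the radii are chosen at random. A graph is \emph{$(2,k)$-sparse} if each subgraph $(V',E')$ with $E'\neq\emptyset$ satisfies $|E'|\leq2|V'|-k$, and \emph{$(2,k)$-tight} if in addition $|E|=2|V|-k$. A packing is \emph{independent}, or \emph{stress-free}, if its contact equations have linearly independent gradients with respect to the centres. It is \emph{sticky rigid} if it can move only by isometries while keeping its radii and contacts. (Section \ref{sec:rig} has the formal definitions.) Connelly, Gortler and Theran settled the case of discs.

\begin{theorem}[\cite{cgt}]\label{t:cgt}
A packing of at least two discs with algebraically independent radii has a $(2,3)$-sparse planar contact graph, and it is sticky rigid exactly when this graph is $(2,3)$-tight.
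\end{theorem}

Our purpose is to give a simpler proof of Dewar's counterpart for other bodies. The original statement leaves out ellipses, which we do not need to do.

\begin{theorem}[{\cite[Theorem 1.3]{dewar}}]\label{t:body}
Fix a regular symmetric body $C\subset\R^2$ and a finite set $V$. For every $r\in\R^V_{>0}$ outside a set of Lebesgue measure zero, each $C$-packing $P=(G,p,r)$ has the following properties.
\begin{enumerate}[(i)]
\item The graph $G=(V,E)$ is planar and $(2,2)$-sparse.
\item If $\|\cdot\|_C$ is of class $C^k$ on $\R^2\setminus\{0\}$, where $k=2|V|-|E|-1$, then $P$ is independent.
\item If $G$ is $(2,2)$-tight, then $P$ is sticky rigid.
\end{enumerate}
\end{theorem}

The proofs in \cite{cgt} and \cite{dewar} show that the packings with a given contact graph form a manifold, and then apply Sard's theorem to the projection onto the radii. Most of the work lies in the first step, which adapts Cauchy's rigidity argument. One embeds the graph in the plane, shows that a dependence among the contact equations changes sign at least four times around each vertex it involves, and contradicts Cauchy's index lemma.

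We keep the use of Sard's theorem and remove the Cauchy argument. The point is that the manifold is only ever needed for graphs with few edges. If sparsity fails, it already fails on a minimal subgraph with $j$ vertices and $2j-1$ edges, and we can forget all other contacts. Every subgraph of this graph has a vertex of degree at most three. No dependence can involve such a vertex, because three points of a strictly convex curve are never collinear. This argument needs no embedding, cyclic order or Euler formula, and planarity appears only as a conclusion. We also use no theorems from the rigidity theory of normed planes.

The same count simplifies the other main result of \cite{dewar}. Let $\K$ be the space of centrally symmetric convex bodies in the plane, with the Hausdorff metric.

\begin{theorem}[{\cite[Theorem 1.5]{dewar}}]\label{t:generic}
For every $C$ in a comeagre subset of $\K$, each $(2,2)$-sparse planar graph is the contact graph of an independent $C$-packing.
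\end{theorem}

Here we follow Dewar's plan: make the edge directions distinct, tilt the boundary of the body in those directions, and show that independence survives a small change of the body. In \cite{dewar} the first step uses Schramm's uniqueness theorem for triangulations, M\"obius transformations and analytic families of bodies. We replace these with a count of degrees. For the other two steps, we cut the body with strips and apply Brouwer's fixed point theorem. This avoids curvature estimates and a parametrised implicit function theorem. Theorem \ref{t:schramm} is the only result on packings that we quote in a proof. It supplies an arbitrary starting packing for Theorem \ref{t:generic} and plays no part in Theorem \ref{t:body}.

Some further debts should be recorded. Proving independence by removing vertices of low degree is a standard device in rigidity theory, which Dewar \cite{spheres} applies to a special family of sphere packings. The use of two forests in Lemma \ref{l:dense} goes back to White and Whiteley \cite{ww}, and Proposition \ref{p:baire} is a symmetric version of a result of Klee \cite{klee}. Both also appear in \cite{dewar}.

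Section \ref{sec:prelim} fixes notation and Section \ref{sec:random} proves Theorem \ref{t:body}. The remaining sections concern only Theorem \ref{t:generic}: we separate the edge directions in Section \ref{sec:twins} and finish the proof in Section \ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Norms and their normals}

A \emph{normal} of $C\in\K$ at $x\neq0$ is a vector $n$ with $n\cdot x=\|x\|_C$ and $n\cdot y\leq\|y\|_C$ for all $y$. The norm is differentiable at $x$ exactly when the normal is unique, and the normal is then the gradient, which we denote by $\nu_C(x)$. If $C$ is smooth, then $\nu_C$ is defined and continuous on $\R^2\setminus\{0\}$; see \cite[Theorems 25.1 and 25.5]{rock}. It is odd and invariant under positive scaling. If $C$ is also strictly convex, a supporting line meets $C$ only once, so
\begin{equation}\label{e:strict}
 \nu_C(x)\cdot y<\|x\|_C\qquad\text{whenever } \|y\|_C=\|x\|_C \text{ and } y\neq x.
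\end{equation}

\subsection{Packings and rigidity}\label{sec:rig}

Graphs are finite and simple, and $w\sim v$ means that $vw$ is an edge. The \emph{length map} of $G=(V,E)$ is
\[
 f_{G,C}:(\R^2)^V\to\R^E,\qquad p\mapsto(\|p_v-p_w\|_C)_{vw\in E}.
\]
A $C$-packing $(G,p,r)$ is \emph{independent} if $f_{G,C}$ is differentiable at $p$ with surjective derivative. (Squaring the lengths, as in \cite{dewar}, only rescales the rows of this derivative.) It is \emph{sticky rigid} if every continuous path from $p$ along which $f_{G,C}$ is constant consists of images of $p$ under isometries of $\|\cdot\|_C$.

For any $(p,r)\in(\R^2)^V\times\R^V_{>0}$ and any edge $vw$, we write
\[
 x_{vw}:=\frac{p_v-p_w}{r_v+r_w}=-x_{wv}.
\]

\begin{lemma}\label{l:planar}
Let $C\in\K$ be smooth and let $(G,p,r)$ be a $C$-packing. Then for each vertex $v$ the vectors $x_{vw}$, $w\sim v$, are distinct points of $\partial C$, and $G$ is planar.
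\end{lemma}

\begin{proof}
Two bodies of the packing that share a point are separated by a line through it, so their unique outer normal directions there are opposite. Hence no point lies in three bodies. The point $z_{vw}:=p_v-r_vx_{vw}=p_w-r_wx_{wv}$ lies in $C_v\cap C_w$, so distinct edges give distinct points $z_{vw}$. This proves the first claim. The half-open segments $[p_v,z_{vw})$, $w\sim v$, meet only at $p_v$, and they lie in the interior of $C_v$, which meets no other body. So the segments $[p_v,p_w]$, $vw\in E$, draw $G$ without crossings.
\end{proof}

\section{Packings with random radii}\label{sec:random}

Throughout this section and the next, $C$ is a fixed regular symmetric body.

\subsection{The contact equations of a sparse graph}

Let $G=(V,E)$ be any graph. When $x_{vw}\neq0$, put
\[
 n_{vw}:=\frac{\nu_C(x_{vw})}{\|x_{vw}\|_C}=-n_{wv},\qquad\text{so that}\quad n_{vw}\cdot x_{vw}=1.
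\]
Let $\Omega_G$ be the open set of pairs $(p,r)\in(\R^2)^V\times\R^V_{>0}$ for which every $x_{vw}$ is non-zero and
\begin{equation}\label{e:omega}
 n_{vw}\cdot x_{vu}<1\qquad\text{whenever $u$ and $w$ are distinct neighbours of $v$.}
\end{equation}
Define
\[
 h:\Omega_G\to\R^E,\quad (p,r)\mapsto(\|x_{vw}\|_C)_{vw\in E},\qquad\text{and}\qquad S_G:=h^{-1}(1,\ldots,1).
\]
No condition is placed on non-adjacent vertices. By Lemma \ref{l:planar} and \eqref{e:strict}, every $C$-packing whose contact graph \emph{contains} $G$ gives a point of $S_G$ on restriction to $V$.

The derivative of $h$ is given by
\[
 dh_{vw}(\dot p,\dot r)=c_{vw}\bigl(n_{vw}\cdot(\dot p_v-\dot p_w)-\dot r_v-\dot r_w\bigr),\qquad c_{vw}:=\frac{\|x_{vw}\|_C}{r_v+r_w}>0.
\]
So for $\lambda\in\R^E$ and $a_e:=c_e\lambda_e$ we have
\begin{equation}\label{e:comb}
 \sum_{e\in E}\lambda_e\,dh_e(\dot p,\dot r)=\sum_{v\in V}\Bigl(\sum_{w\sim v}a_{vw}n_{vw}\Bigr)\cdot\dot p_v-\sum_{v\in V}\Bigl(\sum_{w\sim v}a_{vw}\Bigr)\dot r_v .
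\end{equation}

\begin{lemma}\label{l:vertex}
Let $(p,r)\in\Omega_G$, $a\in\R^E$ and $v\in V$. Suppose that the numbers $a_{vw}$, $w\sim v$, have sum zero but are not all zero, and put $z:=\sum_{w\sim v}a_{vw}n_{vw}$.
\begin{enumerate}[(i)]
\item If $z\cdot x_{vu}=0$ for some $u\sim v$, then $a$ takes both signs on the edges at $v$ other than $vu$.
\item If $z=0$, then $a$ is non-zero on at least four edges at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\sum_{w\sim v}a_{vw}(1-n_{vw}\cdot x_{vu})=0$. The bracket is zero for $w=u$ and positive otherwise, by \eqref{e:omega}. At least two of the $a_{vw}$ are non-zero, so there is a non-zero term with $w\neq u$. There must then be another of the opposite sign.

(ii): By (i), both signs remain after any one edge at $v$ is deleted. So each sign occurs at least twice.
\end{proof}

\begin{lemma}\label{l:submersion}
If $G$ is $(2,1)$-sparse, then $dh$ is surjective at every point of $\Omega_G$.
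\end{lemma}

\begin{proof}
Otherwise \eqref{e:comb} vanishes identically for some $\lambda\neq0$. Let $(V',E')$ consist of the edges with $\lambda_e\neq0$ and their ends. By Lemma \ref{l:vertex}(ii) all its degrees are at least four. Hence $|E'|\geq2|V'|$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:body}}

We use Sard's theorem in the following form.

\begin{theorem}[\cite{sard}]\label{t:sard}
Let $M$ be an $m$-dimensional $C^\ell$ submanifold of a Euclidean space and let $\rho:M\to\R^d$ be of class $C^\ell$, where $\ell\geq\max\{1,m-d+1\}$. Then for almost all $y\in\R^d$, the derivative of $\rho$ is surjective at every point of $\rho^{-1}(y)$.
\end{theorem}

\begin{lemma}\label{l:sard}
Let $G=(V,E)$ be $(2,1)$-sparse, and let $\|\cdot\|_C$ be of class $C^\ell$ on $\R^2\setminus\{0\}$, where $\ell=\max\{1,2|V|-|E|-1\}$. Then for almost all $r\in\R^V_{>0}$, the derivative $df_{G,C}(p)$ is surjective whenever $(p,r)\in S_G$.
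\end{lemma}

\begin{proof}
Fix $o\in V$. By translation invariance we need only consider $M:=\{(p,r)\in S_G:p_o=0\}$, and Lemma \ref{l:submersion} remains true for the restriction of $h$ to $\{p_o=0\}$. So $M$ is empty or a $C^\ell$ manifold of dimension $3|V|-2-|E|$. Apply Theorem \ref{t:sard} to the projection $(p,r)\mapsto r$. For almost all $r$ and every $(p,r)\in M$, it shows that each $\dot r\in\R^V$ is the second component of a vector in $\ker dh$.

At such a point, take any $b\in\R^E$ and solve $dh(\dot p,\dot r)=b$ by Lemma \ref{l:submersion}. Subtracting a vector in $\ker dh$, we may assume $\dot r=0$. Thus $dh(\,\cdot\,,0)$ is surjective. This map is $df_{G,C}(p)$ with row $vw$ divided by $r_v+r_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:body}]
There are finitely many graphs $H=(W,F)$ with $W\subset V$. For each one that satisfies the hypotheses of Lemma \ref{l:sard}, discard the null set of those $r\in\R^V_{>0}$ for which $r|_W$ is exceptional. Let $P=(G,p,r)$ be a $C$-packing whose radii were not discarded.

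(i): The graph $G$ is planar by Lemma \ref{l:planar}. If it is not $(2,2)$-sparse, let $H=(W,F)$ be a minimal non-empty subgraph with $|F|\geq2|W|-1$. By minimality, $|F|=2|W|-1$ and $H$ is $(2,1)$-sparse. So Lemma \ref{l:sard} applies to $H$ with $\ell=1$, and $df_{H,C}(p|_W)$ has rank $2|W|-1$. This is impossible, since its kernel contains the two-dimensional space of translations.

(ii): By (i), $G$ is $(2,1)$-sparse and $k\geq1$. So Lemma \ref{l:sard} applies to $G$ with $\ell=k$.

(iii): Here $k=1$, so $P$ is independent by (ii). Fix $o\in V$. As $|E|=2|V|-2$, the derivative $df_{G,C}(p)$ restricts to an isomorphism from $\{\dot p:\dot p_o=0\}$ onto $\R^E$. By the inverse function theorem, $p$ is an isolated point of
\[
 \{q:q_o=p_o,\ f_{G,C}(q)=f_{G,C}(p)\}.
\]
Take a continuous path from $p$ that preserves the edge lengths, and translate it at each time so that $o$ stays fixed. The result is a path in this set, so it is constant. Hence the original path consists of translates of $p$.
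\end{proof}

\section{Separating the edge directions}\label{sec:twins}

To prove Theorem \ref{t:generic} we shall tilt the boundary of the body independently at each pair of points $\pm x_{vw}$, so these pairs must first be made distinct. Since the body is going to change, the points may leave $\partial C$ as long as they stay in convex position. From now on each edge $e$ has a fixed orientation, so that $x_e$ and $n_e$ are defined.

\begin{definition}
Let $(p,r)\in\Omega_G$. Two distinct edges $e,f$ are \emph{twins} if $x_e=\pm x_f$. The pair $(p,r)$ is \emph{admissible} if $|n_e\cdot x_f|<1$ for all distinct edges $e,f$ that are not twins.
\end{definition}

By \eqref{e:strict}, the required inequality holds automatically when $\|x_e\|_C=\|x_f\|_C$. In particular, every point of $S_G$ is admissible. Note also that, at a point of $\Omega_G$, no two edges leave a vertex in the same direction: if $x_{vu}=\mu x_{vw}$ with $\mu\geq1$, then $n_{vw}\cdot x_{vu}=\mu$ violates \eqref{e:omega}.

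\begin{lemma}\label{l:twins}
Let $G$ be $(2,2)$-sparse. If an open set $O\subset\Omega_G$ contains an admissible pair, then it contains an admissible pair without twins.
\end{lemma}

\begin{proof}
Choose an admissible $(p,r)\in O$ with the fewest pairs of twins, and suppose that it has at least one. Let
\[
 L:=\{b\in\R^E:b_e=b_f\text{ whenever $e,f$ are twins at }(p,r)\}.
\]
By Lemma \ref{l:submersion}, $M:=h^{-1}(L)$ is a $C^1$ manifold through $(p,r)$, with tangent space $dh^{-1}(L)$ there. Near $(p,r)$ no new twins appear and the strict inequalities persist. On $M$, edges $e,f$ that were twins still satisfy $\|x_e\|_C=\|x_f\|_C$. So all points of $M$ near $(p,r)$ are admissible, and by minimality they all have the same twins.

\medskip
\emph{Step 1: each pair of twins lies in a tight subgraph.}
Let $e=v_1v_2$ and $f=v_3v_4$ be twins. The function $\Delta:=\det(p_{v_1}-p_{v_2},\,p_{v_3}-p_{v_4})$ vanishes on $M$ near $(p,r)$, so $d\Delta$ vanishes on $dh^{-1}(L)$. As $dh$ is surjective, $d\Delta=\sum_g\lambda_g\,dh_g$ for a unique $\lambda\in L^\perp$. By \eqref{e:comb}, with $a_g=c_g\lambda_g$,
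\[
 \sum_{w\sim v}a_{vw}=0,\qquad\sum_{w\sim v}a_{vw}n_{vw}=\nabla_{p_v}\Delta\qquad\text{for all } v\in V.
\]
Let $H(e,f)$ be the graph formed by $e$, $f$ and the edges with $\lambda_g\neq0$, together with their ends. Since $\lambda\in L^\perp$, the sum of $\lambda$ over any edge and all its twins is zero. Hence
\begin{enumerate}[(a)]
\item every edge of $H(e,f)$ has a twin in $H(e,f)$.
\end{enumerate}

If a vertex $v$ of $H(e,f)$ is not an end of $e$ or $f$, then $\nabla_{p_v}\Delta=0$. So $v$ has degree at least four in $H(e,f)$, by Lemma \ref{l:vertex}(ii).

If $v$ is an end of $e$ or $f$, then $\nabla_{p_v}\Delta$ is non-zero and orthogonal to $x_e=\pm x_f$. Indeed, if $v$ lies on only one of the two edges, this gradient is the vector of the other edge turned through a right angle. If the edges are $vu$ and $vw$, it is $p_u-p_w$ turned through a right angle, and $p_v$ lies strictly between $p_u$ and $p_w$. By Lemma \ref{l:vertex}(i), $v$ has degree at least three in $H(e,f)$.

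So if $H(e,f)$ has $j$ vertices, its degrees sum to at least $4j-4$. Sparsity forces equality. Therefore
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item $H(e,f)$ is $(2,2)$-tight, the edges $e,f$ have four distinct ends, these have degree three in $H(e,f)$, and all its other vertices have degree four.
\end{enumerate}

\medskip
\emph{Step 2: a smallest such subgraph is $K_4$.}
Choose the twins $e,f$ so that $H:=H(e,f)$ has the fewest vertices. Let $g$ be any edge of $H$, let $g'$ be a twin of $g$ in $H$, and put $H':=H(g,g')$.

Suppose that $W:=V(H')\setminus V(H)$ is non-empty. By (b), its vertices all have degree four in $H'$. At most $2|W|-2$ edges have both ends in $W$, so at least $2|W|+2$ edges of $H'$ meet $W$. Adding these to the tight graph $H$ shows that $H\cup H'$ violates sparsity.

Thus $V(H')\subset V(H)$, and these sets are equal by the choice of $H$. Tight subgraphs of a $(2,2)$-sparse graph are induced, so $H'=H$. By (b), $g$ is disjoint from $g'$ and both ends of $g$ have degree three in $H$. As $g$ was arbitrary, $H$ has no vertices besides its four of degree three. So $H=K_4$, and each of its edges is a twin of the opposite edge.

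\medskip
\emph{Step 3: $K_4$ is impossible.}
Translate the four centres to $0,y_1,y_2,y_3$, and put $d_i:=\det(y_i,y_{i+1})$, with indices modulo $3$. Opposite edges are parallel, so
\[
 0=\det(y_i,\,y_{i+1}-y_{i+2})=d_i+d_{i+2}\qquad(i=1,2,3).
\]
Hence $d_1=d_2=d_3=0$ and the centres are collinear. Two of the three edges at a vertex then leave it in the same direction, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:generic}}\label{sec:generic}

Recall that the sets
\[
 B(C,\epsilon):=\{D\in\K:(1-\epsilon)\|\cdot\|_C\leq\|\cdot\|_D\leq(1+\epsilon)\|\cdot\|_C\},\qquad0<\epsilon<1,
\]
form a neighbourhood base at $C\in\K$. So convergence in $\K$ is uniform convergence of the norms on bounded sets. Passing to the limit in the definition of a normal gives the following fact.
\begin{itemize}
\item[$(*)$] If $C_j\to C$, $x_j\to x\neq0$ and $n_j$ is a normal of $C_j$ at $x_j$, then $(n_j)$ is bounded and each of its limit points is a normal of $C$ at $x$.
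\end{itemize}

\begin{proposition}\label{p:baire}
The regular symmetric bodies are dense in $\K$, and the smooth bodies are comeagre.
\end{proposition}

\begin{proof}
Any norm can be approximated by a polygonal norm $\max_i|y_i\cdot x|$, and hence by a norm $(\sum_i(y_i\cdot x)^{2j})^{1/(2j)}$ with $j$ large. The latter is smooth and strictly convex, being the restriction of an $\ell_{2j}$ norm to a plane.

For each integer $j\geq1$, consider the bodies that have two normals at distance at least $1/j$ at some Euclidean unit vector. They form a closed set by $(*)$. It contains no smooth body, so it is nowhere dense. Every non-smooth body lies in one of these sets.
\end{proof}

Call a $Q$-packing $(G,p,r)$ \emph{flat} if $\|\cdot\|_Q$ agrees with a linear function near $p_v-p_w$ for each edge $vw$. The theorem follows from two lemmas, which we prove in the subsections below.

\begin{lemma}\label{l:dense}
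Let $G$ be a $(2,2)$-sparse planar graph. The bodies $Q$ that have a flat independent packing with contact graph $G$ are dense in $\K$.
\end{lemma}

\begin{lemma}\label{l:open}
If $Q\in\K$ has a flat independent packing with contact graph $G$, then every smooth body sufficiently close to $Q$ has an independent packing with contact graph $G$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:generic}]
For each $(2,2)$-sparse planar graph $G$, the two lemmas give an open dense set $U_G\subset\K$ in which every smooth body has an independent packing with contact graph $G$. There are countably many such graphs up to isomorphism. By Proposition \ref{p:baire}, the smooth bodies in $\bigcap_GU_G$ form a comeagre set.
\end{proof}

\subsection{Bodies with flat independent packings are dense}

We need the following case of a theorem of Nash-Williams.

\begin{theorem}[\cite{nw}]\label{t:nw}
The edges of a $(2,2)$-sparse graph can be partitioned into two forests.
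\end{theorem}

\begin{proof}[Proof of Lemma \ref{l:dense}]
By Proposition \ref{p:baire}, it suffices to find $Q\in B(C,\epsilon)$ when $C$ is a regular symmetric body and $\epsilon$ is small. Theorem \ref{t:schramm} gives a $C$-packing with contact graph $G$. It is admissible, and for small $\epsilon$ it satisfies the open conditions
\begin{equation}\label{e:slack}
 1-\epsilon<\frac1{\|x_e\|_C}<1+\epsilon\quad(e\in E),\qquad(1-\epsilon)\|p_v-p_w\|_C>r_v+r_w\quad(v\neq w,\ vw\notin E).
\end{equation}
By Lemma \ref{l:twins}, some admissible pair $(p,r)$ without twins also satisfies \eqref{e:slack}. Fix this pair.

For $m\in(\R^2)^E$, let $R(m)$ be the linear map $\dot p\mapsto(m_e\cdot(\dot p_v-\dot p_w))_{e=vw\in E}$. Using Theorem \ref{t:nw}, put $y_e=(1,0)$ on one forest and $y_e=(0,1)$ on the other. Then $R(y)$ is surjective, because the differences of a function along the edges of a forest can be prescribed freely. A non-zero $|E|\times|E|$ minor of $R(y)$ is the coefficient of $t^{|E|}$ in the same minor of $R(n+ty)$. So $R(n+ty)$ is surjective for all small $t>0$, and so is $R(m)$, where
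\[
 m_e:=\frac{n_e+ty_e}{1+t\,y_e\cdot x_e}.
\]
We have $|n_f\cdot x_e|<1$ for $f\neq e$, and $\max_{z\in C}|n_e\cdot z|=1/\|x_e\|_C<1+\epsilon$. Hence, for small $t>0$,
\[
 m_e\cdot x_e=1,\qquad|m_f\cdot x_e|<1\quad(f\neq e),\qquad\max_{z\in C}|m_e\cdot z|<1+\epsilon .
\]
Define $Q$ by
\[
 \|z\|_Q:=\max\bigl(\{(1-\epsilon)\|z\|_C\}\cup\{|m_e\cdot z|:e\in E\}\bigr).
\]
Then $Q\in B(C,\epsilon)$. At $z=x_e$ the term $|m_e\cdot z|$ equals $1$ and all the other terms are smaller. So $\|x_e\|_Q=1$, and $\|z\|_Q=m_e\cdot z$ near every positive multiple of $x_e$. By \eqref{e:slack}, $\|p_v-p_w\|_Q>r_v+r_w$ for distinct non-adjacent $v,w$. Thus $(G,p,r)$ is a flat $Q$-packing, and it is independent because $df_{G,Q}(p)=R(m)$.
\end{proof}

\subsection{Independence passes to nearby smooth bodies}

\begin{proof}[Proof of Lemma \ref{l:open}]
Let $(G,p,r)$ be the given packing and let $C_j\to Q$ be smooth bodies. It suffices to find the required $C_j$-packing for all large $j$. Let $A$ be a linear right inverse of $df_{G,Q}(p)$. By flatness, there is a closed ball $Y\subset\R^E$ about the origin such that
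\[
 f_{G,Q}(p+Ay)=f_{G,Q}(p)+y\qquad\text{for all } y\in Y.
\]
The continuous maps $y\mapsto f_{G,Q}(p+Ay)-f_{G,C_j}(p+Ay)$ tend to zero uniformly on $Y$. For large $j$ they send $Y$ into itself, so by Brouwer's theorem they have fixed points $y_j$, and $y_j\to0$. With $p^j:=p+Ay_j$, the fixed point equation reads $f_{G,C_j}(p^j)=f_{G,Q}(p)$. Since $p^j\to p$, the strict inequalities for non-adjacent vertices persist. So $(G,p^j,r)$ is a $C_j$-packing for large $j$.

For each edge $vw$, the body $Q$ has a unique normal at $p_v-p_w$. Hence $(*)$ gives $\nu_{C_j}(p^j_v-p^j_w)\to\nu_Q(p_v-p_w)$. Therefore $df_{G,C_j}(p^j)$ converges to $df_{G,Q}(p)$, and it is surjective for large $j$.
\end{proof}

\begin{finalremark}
The Cauchy argument of \cite{cgt,dewar} gives more than Lemma \ref{l:submersion}, since it covers every contact graph, including triangulations. We have not reproved that statement, and neither theorem needs it. The degree count is special to the plane. In $\R^d$, a graph with $j$ vertices and fewer than $dj$ edges is only guaranteed a vertex of degree at most $2d-1$, whereas strict convexity ensures the affine independence of only three normals.
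\end{finalremark}

\end{document}
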